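\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sM}{\mathscr M}
\newcommand{\sR}{\mathscr R}
\newcommand{\sG}{\mathscr G}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fV}{\mathfrak V}
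\newcommand{\fZ}{\mathfrak Z}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Relative Gromov--Witten theory via Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be a smooth nef divisor in a smooth projective variety $X$. For every
contact profile, we show that the genus zero relative stable maps to $(X,D)$ are
cut out of the Kontsevich space of $X$ by a section of a canonical vector bundle.
The relative virtual class pushes forward to the localized Euler class, and the
virtual structure sheaf of Jun Li's moduli space pushes forward to the Koszul class.
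This extends the quantum Lefschetz principle to tangency conditions, with no
correction terms. As a corollary, we lift the log-local correspondence of
van Garrel--Graber--Ruddat to $K$-theory.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a smooth nef divisor $D$ in a smooth projective variety $X$. The genus
zero stable maps to $D$ form the zero locus of a section of a vector bundle on the
space of stable maps to $X$. After pushforward, this gives
\begin{equation}\label{eq:lefschetz}
[\overline{\sM}_{0,n}(D,\beta)]^\vir
=e\bigl(\pi_*f^*\OO_X(D)\bigr)\cap[\overline{\sM}_{0,n}(X,\beta)]^\vir ,
\end{equation}
where $\pi$ is the universal curve and $f$ is the universal map. Identity
\eqref{eq:lefschetz} is the geometric form of the quantum Lefschetz principle. It
was introduced by Kontsevich \cite{Kon} and proved in general by
Kim--Kresch--Pantev \cite{KKP}.

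Relative Gromov--Witten theory \cite{Li1,Li2} counts curves with prescribed orders
of contact along $D$. On a smooth curve, contact of order $k$ is the vanishing of a
$(k-1)$-jet. However, all jets vanish as soon as the marking lies on a component
mapped into $D$, so jet bundles cut out unwanted components. Extending work of
Vakil \cite{Vak}, Gathmann \cite{Gat} described the correct locus for very ample $D$.
He computed its class by raising the contact orders one at a time and subtracting
a sum over reducible curves at each step.

Two later approaches bring Euler classes back. The first changes the target:
genus zero relative invariants are invariants of a root stack \cite{ACW}, which
Fan--Tseng--You \cite{FTY} treat as a hypersurface in a toric stack bundle. The
second is the log-local correspondence of van Garrel--Graber--Ruddat \cite{vGGR}.
For a single contact point of order $d=D\cdot\beta$, it reads
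\begin{equation}\label{eq:vggr}
F_*[\overline{\sM}_{0,(d)}(X/D,\beta)]^\vir
=(-1)^{d-1}d\,[\overline{\sM}_{0,0}(\OO_X(-D),\beta)]^\vir ,
\end{equation}
where $F$ forgets the contact point. Its extension to several contact points by
Wang--You \cite{WY} again passes to a larger target.

As far as we know, two questions have remained open. The first is whether
\eqref{eq:lefschetz} has a direct analogue for tangency conditions: is the relative
locus the zero locus of a section of a vector bundle on
$\overline{\sM}_{0,n}(X,\beta)$ itself, with the relative virtual class as its Euler
class? The second is whether \eqref{eq:vggr} has a counterpart in quantum
$K$-theory \cite{Lee}. The proof of \eqref{eq:vggr} discards terms of a degeneration
formula for dimension reasons, and such terms need not vanish in $K$-theory.

We answer both questions affirmatively. The bundle exists for every contact
profile, and its class is given by a closed formula.

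\subsection{The setup and the main theorem}
All stacks are defined over $\mathbb C$. Chow groups have rational coefficients, and
$K_0$ is the integral Grothendieck group of coherent sheaves. Fix a curve class
$\beta$ and non-negative integers
\[
\vec k=(k_1,\ldots,k_n),\qquad \sum_{i=1}^n k_i=d=D\cdot\beta>0 .
\]
The marking $p_i$ is interior if $k_i=0$. Let $\iota:D\hookrightarrow X$ be the
inclusion, and let $\sigma_D$ be the section of $\OO_X(D)$ defining $D$. Put
$\sM=\overline{\sM}_{0,n}(X,\beta)$. Let $\sR$ be Li's moduli stack of genus zero
relative stable maps to $(X,D)$ of class $\beta$ and profile $\vec k$. Contracting
the expansion and stabilizing gives a proper map $\tau:\sR\to\sM$.

Let $(C,p_1,\ldots,p_n)$ be a prestable curve of genus zero, and let $\sigma$ be a
section of a line bundle $L$ of degree $d$ on $C$. We say that $\sigma$ satisfies
\emph{Gathmann's condition} if, for every connected component $B$ of its zero set,
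\begin{equation}\label{eq:gathmann}
\deg L|_B+\sum_{C_v\not\subset B}\ \sum_{q\in C_v\cap B}\ord_q(\sigma|_{C_v})
=\sum_{p_i\in B}k_i .
\end{equation}
Here $C_v$ runs over irreducible components, and the first term is zero when $B$ is
a point. See \cite[Definition 1.1 and Remark 1.7]{Gat}.

If a section of a vector bundle $\cE$ on $\sM$ has zero scheme $\sG$, we write
$0_\cE^!$ for the refined Gysin map from $\sM$ to $\sG$. On Chow groups it is the
localized Euler class. On $K_0$ it is the tensor product with the Koszul complex.

\begin{theorem}[Quantum Lefschetz for tangency conditions]\label{thm:main}
Assume that $D$ is nef. There are a vector bundle $\cE=\cE_{\vec k}$ of rank $d$ on
$\sM$ and a homomorphism $\epsilon:\pi_*f^*\OO_X(D)\to\cE$, both depending only on
$\OO_X(D)$ and $\vec k$, with the following properties. Let $\sG\subset\sM$ be the
zero scheme of $\epsilon(f^*\sigma_D)$.
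\begin{enumerate}
\item The points of $\sG$ are the stable maps for which $f^*\sigma_D$ satisfies
Gathmann's condition.
\item The map $\tau$ factors through $\sG$, and
\begin{align}
\tau_*[\sR]^\vir&=0_\cE^![\sM]^\vir &&\text{in }A_*(\sG)_\QQ,\label{eq:main-chow}\\
\tau_*\OO_\sR^\vir&=0_\cE^!\,\OO_\sM^\vir &&\text{in }K_0(\sG).\label{eq:main-K}
\end{align}
\end{enumerate}
\end{theorem}

Over the locus of smooth curves, $\cE$ is the direct sum of the $(k_i-1)$-jet
bundles at the markings. It is a different extension of that bundle over the
boundary. Proposition~\ref{prop:class} expresses its class through cotangent lines
and boundary divisors. Together with \eqref{eq:main-chow}, this replaces Gathmann's
recursion by a closed formula when $\sum k_i=d$.

\begin{remark}[Insertions]
If $k_i>0$, then $\ev_i$ maps $\sG$ to $D$. Theorem~\ref{thm:main} therefore allows
arbitrary classes of $D$ at the relative markings, as well as all classes pulled
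back from $\sM$. For a vector bundle $\Theta$ on $\sM$, for instance, it gives
\[
\chi\bigl(\sR,\tau^*\Theta\otimes\OO_\sR^\vir\bigr)
=\chi\bigl(\sM,\Theta\otimes\lambda_{-1}(\cE^\vee)\otimes\OO_\sM^\vir\bigr),
\qquad \lambda_{-1}=\sum_j(-1)^j{\textstyle\bigwedge^j}.
\]
By \cite{AMW}, the Chow identity also computes the logarithmic invariants of
\cite{Chen,AC,GS}.
\end{remark}

For maximal contact, the bundle has a simple description. Put
$\cF=R^1\pi_*f^*\OO_X(-D)$, a vector bundle of rank $d-1$. Stable maps of class
$\beta$ to the total space of $\OO_X(-D)$ lie in the zero section, and their virtual
structure sheaf is $\OO^\vir_\loc=\lambda_{-1}(\cF^\vee)\cdot\OO^\vir$. We use this
notation for any number of markings.

\begin{corollary}[$K$-theoretic log-local correspondence]\label{cor:loglocal}
Assume that $D$ is nef and $\vec k=(d,0,\ldots,0)$. Then
$\cE\simeq\pi_*\bigl(f^*\OO_X(D)\otimes\omega_\pi(p_1)\bigr)$, and
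\begin{equation}\label{eq:loglocal-pointed}
\tau_*\OO_\sR^\vir=(-1)^{d-1}\det\cF\cdot\iota^!\OO^\vir_\loc
\quad\text{in }K_0\bigl(\ev_1^{-1}(D)\bigr).
\end{equation}
If $F:\sR\to\overline{\sM}_{0,n-1}(X,\beta)$ also forgets $p_1$, then
\begin{equation}\label{eq:loglocal}
F_*\OO_\sR^\vir=(-1)^{d-1}(1+\cF)\cdot\det\cF\cdot\OO^\vir_\loc .
\end{equation}
\end{corollary}

Thus the integer $d$ in \eqref{eq:vggr} is the rank of the bundle
$(\OO\oplus\cF)\otimes\det\cF$. For example, take lines tangent to a conic in
$\PP^2$. Then $\cF=\OO(-1)$ on the dual plane, and the right-hand side of
\eqref{eq:loglocal} is $1-\OO(-2)$, the class of the dual conic.

\begin{remark}
The results concern genus zero and a smooth nef divisor. The $K$-theoretic
identities are specific to Li's moduli space: they fail for the space of saturated
logarithmic maps, on which logarithmic quantum $K$-theory is built in \cite{CHL}.
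The equality $\sum k_i=d$ is also needed. Section~\ref{subsec:limits} gives
examples of both failures.
\end{remark}

\subsection{The steps of the proof}\label{subsec:steps}
We follow the method of \cite{ACW,AMW} and replace $(X,D)$ by the universal pair.
This gives a smooth stack $\fV$ of curves with a line bundle and a section, a map
$\phi:\sM\to\fV$ with a virtual pullback $\phi^!$, and a universal version
$\bar\tau:\fR\to\fV$ of $\tau$. We construct $\cE$ on $\fV$, together with a section
whose zero scheme is denoted by $\fZ$. Theorem~\ref{thm:main} is obtained by
applying $\phi^!$ to
\[
R\bar\tau_*\OO_\fR=\OO_\fZ,\qquad \OO_\fZ=0_\cE^!\,\OO_\fV .
\]
\begin{enumerate}
\item Section~\ref{sec:universal} studies the linear forms that vanish on the
sections with divisor $\sum k_ip_i$. The quotient by these forms is locally a
monomial ideal, with one generator for each component of the curve.
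\item Section~\ref{sec:tree} shows that the relations among these generators are
freely generated by the nodes. This produces $\cE$ and proves the second identity.
\item Section~\ref{sec:expansions} proves the first identity by comparing $\fR$ with
a flat base change of a toric resolution. Theorem~\ref{thm:main} follows.
\item Section~\ref{sec:class} computes the class of $\cE$.
Section~\ref{sec:maximal} identifies $\epsilon$ with a logarithmic connection in
the case of maximal contact, and proves Corollary~\ref{cor:loglocal}.
\end{enumerate}

\section{From stable maps to line bundles with a section}\label{sec:universal}

\subsection{The universal stacks}
Fix an ample divisor $A$ on $X$, and put $N=A\cdot\beta$. A \emph{weighting} of a
genus zero prestable curve assigns non-negative integers $w$ with sum $N$ to its
components. Weights add when a node is smoothed. A weighting is thus a point of the
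relative Picard space, which is \'etale in genus zero. We use weights only to keep
track of stability.

Let $\fP$ be the stack of tuples $(C,p_1,\ldots,p_n,w,L)$, where $(C,p_i,w)$ is a
weighted prestable curve of genus zero, and $L$ is a line bundle of degree $d$ with
non-negative degree on each component. We require every component with
$\deg L=w=0$ to have at least three special points. This is an algebraic stack of
finite type, smooth over the stack of prestable curves.

Let $\pi:\cC\to\fP$ be the universal curve and $\cL$ the universal line bundle.
Each $L$ is globally generated and has $H^1(C,L)=0$. Hence $\cV=\pi_*\cL$ is a
vector bundle of rank $d+1$, and its formation commutes with base change. Its total
space $\fV$ parametrizes the same data together with a section $\sigma$ of $L$.
Since $D$ is nef, there is a map
\[
\phi:\sM\longrightarrow\fV,\qquad
f\longmapsto\bigl(w=\deg f^*A,\ L=f^*\OO_X(D),\ \sigma=f^*\sigma_D\bigr).
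\]

When $C$ is smooth, $H^0(C,L(-\sum k_ip_i))$ is a line in $H^0(C,L)$. Let
$\cK\subset\cV^\vee$ be the subsheaf of linear forms that vanish on this line at
every smooth curve. Define $\cI$ by the exact sequence
\begin{equation}\label{eq:KI}
0\longrightarrow\cK\longrightarrow\cV^\vee\longrightarrow\cI\longrightarrow0 .
\end{equation}
The bundle $\cE$ will be the dual of $\cK$. The main point is that $\cK$ is locally
free, although $\cI$ in general is not.

\subsection{Local coordinates}\label{subsec:charts}
Fix a point $(C,p_i,w,L)$ of $\fP$ and a smooth chart $(S,0)\to\fP$ at this point,
with $S$ affine and connected. We freely replace $S$ by an \'etale neighbourhood of
$0$, and we keep the notation $\cC$, $\cL$ over $S$. The total space $\cC$ is smooth.

Let $\Gamma$ be the dual tree of $C$. Each edge $e$ has a smoothing parameter
$t_e\in\OO(S)$, and the map $(t_e):S\to\AA^{E(\Gamma)}$ is smooth. We may assume that
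every node of every fiber is a deformation of a node of $C$. For a subcurve
$C'\subset C$, put
\[
m(C')=\sum_{p_i\in C'}k_i-\deg L|_{C'} .
\]
The node $e$ divides $C$ into two connected subcurves, on which $m$ takes opposite
values. Name them $C_e^+$ and $C_e^-$ so that
\[
m_e:=m(C_e^+)\geq0 .
\]
Let $e^+$ and $e^-$ be the corresponding ends of $e$. On $\cC$ we have
$\ddiv(t_e)=\cC_e^++\cC_e^-$, where the divisor $\cC_e^\pm$ meets the central fiber
in $C_e^\pm$.

\begin{lemma}\label{lem:s}
After shrinking $S$, there is a section $s$ of $\cL$ with
\[
\ddiv(s)=\sum_ik_ip_i+\sum_em_e\,\cC_e^+ .
\]
It is unique up to a unit of $S$.
\end{lemma}
\begin{proof}
The line bundle $\OO(\cC_e^+)$ has degree $-1$ on $C_{e^+}$, degree $1$ on
$C_{e^-}$, and degree zero on the other components of $C$. It follows that
$\cL(-\sum k_ip_i-\sum m_e\cC_e^+)$ has degree zero on $C$ and on both sides of every
node. It therefore has degree zero on each component, so it is trivial on $C$.
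A trivialization extends over a neighbourhood of $0$ because $H^1(C,\OO_C)=0$.
Uniqueness follows from $\pi_*\OO_\cC=\OO_S$.
\end{proof}

For each vertex $v$, set
\[
\mu_v=\prod_{e:\,C_v\subset C_e^+}t_e^{m_e},\qquad s_v=s/\mu_v .
\]
Then $\mu_{e^+}=t_e^{m_e}\mu_{e^-}$. Near the central fiber, $s$ takes one of the two
forms
\begin{equation}\label{eq:local-s}
s=u\,\mu_v\,z^k,\qquad\qquad s=u\,\mu_{e^-}\,x^{m_e},
\end{equation}
where $u$ is a generator of $\cL$. The first form holds near a smooth point of $C$
lying on $C_v$. If that point is $p_i$, then $k=k_i$ and $z$ is an equation of $p_i$;
otherwise $k=0$. The second form holds near the node $e$, in coordinates $xy=t_e$
with $\cC_e^+=\{x=0\}$. We shrink $S$ so that these neighbourhoods cover $\cC$.

The restriction of $s_v$ to $C_v$ is a nonzero meromorphic section, with
\begin{equation}\label{eq:div-sv}
\ddiv(s_v|_{C_v})=\sum_{p_i\in C_v}k_ip_i+\sum_qm(C^q)\,q .
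\end{equation}
Here $q$ runs over the nodes on $C_v$, and $C^q$ is the side of $q$ that does not
contain $C_v$. Choose a section $z_v$ of $\pi$ through a general point of $C_v$. We
may assume that it avoids all nodes and markings, and that $s_v$ generates $\cL$
along it. Define a linear form $c_v$ on $\cV$ by
\[
c_v(\sigma)=\sigma(z_v)/s_v(z_v).
\]

\begin{lemma}\label{lem:ideal}
Evaluation on $s$ identifies $\cI|_S$ with the ideal
$I=(\mu_v:v\in V(\Gamma))$ of $\OO_S$. It sends $c_v$ to $\mu_v$.
\end{lemma}
\begin{proof}
On each smooth fiber, $s$ spans the line used to define $\cK$. Smooth fibers are
dense in $S$, so $\cK|_S$ is the kernel of $s:\cV^\vee\to\OO_S$. The image contains
$c_v(s)=\mu_v$. Conversely, \eqref{eq:local-s} shows that $s$ vanishes on the
restriction of $\cC$ to $\Spec(\OO_S/I)$. Since $\cV$ commutes with base change, $s$
lies in $I\cV$. Hence the image is contained in $I$.
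\end{proof}

\section{The equations on a tree}\label{sec:tree}

The binomials in the next lemma are familiar as the relations of the minimal
monoid of a logarithmic map \cite{Chen,GS}. In that theory the monoid is then
saturated. Here it is essential not to saturate.

\begin{lemma}\label{lem:tree}
Let $\Gamma$ be any oriented tree with integers $m_e\geq0$ on its edges. Let $S$ be a
connected affine scheme with a smooth map $(t_e):S\to\AA^{E(\Gamma)}$, and define
$\mu_v$ and $I$ as above.
\begin{enumerate}
\item The scheme
\[
Z=\{c_{e^+}=t_e^{m_e}c_{e^-}\ \text{for all }e\}\subset S\times\AA^{V(\Gamma)}
\]
is an integral complete intersection of dimension $\dim S+1$.
\item The sequence
\[
0\longrightarrow\OO_S^{E(\Gamma)}
\xrightarrow{\ e\,\mapsto\,e^+-t_e^{m_e}e^-\ }\OO_S^{V(\Gamma)}
\xrightarrow{\ v\,\mapsto\,\mu_v\ }I\longrightarrow0
\]
is exact. In particular, $Z=\Spec\Sym I$.
\end{enumerate}
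\end{lemma}
\begin{proof}
A tree has one more vertex than it has edges. Thus every component of $Z$ has
dimension at least $\dim S+1$. Over the open set where all the $t_e^{m_e}$ are
invertible, $Z$ is the line bundle spanned by $(\mu_v)_v$.

Now let $T$ be a nonempty set of edges with $m_e>0$, and consider the stratum of $S$
on which $t_e^{m_e}$ vanishes exactly for $e\in T$. It has codimension $|T|$.
Deleting $T$ cuts $\Gamma$ into $|T|+1$ subtrees. Over a point of the stratum, a
solution is determined by its value at one vertex of each subtree. It vanishes on
any subtree containing $e^+$ for some $e\in T$. So the fiber has dimension at most
$|T|$, and the part of $Z$ over the stratum has dimension at most $\dim S$.

It follows that $Z$ is an irreducible and generically reduced complete
intersection. Being Cohen--Macaulay, it is reduced. This proves (1).

Let $Q$ be the cokernel of the first map in (2), so that $Z=\Spec\Sym Q$. Since $Z$
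is integral and dominates $S$, the module $Q$ is torsion free. It has rank one, so
the surjection $Q\to I$ is an isomorphism. The first map is generically injective
by a count of ranks, hence injective.
\end{proof}

\begin{proposition}\label{prop:bundle}
The sheaf $\cK$ is locally free of rank $d$. Put $\cE=\cK^\vee$, and let
$\epsilon:\cV\to\cE$ be dual to the inclusion in \eqref{eq:KI}. Then
$\epsilon(\sigma)$ is a regular section of $\cE$ on $\fV$. Over a chart $S$, its zero
scheme $\fZ$ is identified with $Z$ by the linear forms $c_v$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:ideal} and~\ref{lem:tree}, the module $\cI|_S$ has projective
dimension at most one. Hence the kernel of any surjection from a vector bundle onto
it is locally free. The rank of $\cK$ is $(d+1)-1=d$.

The ideal of $\fZ$ in $\Sym\cV^\vee$ is generated by $\cK$, so $\fZ=\Spec\Sym\cI$.
Over $S$ this is $Z$. It has codimension $d$ in the smooth stack $\fV$, so the
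section is regular.
\end{proof}

In particular, $\fZ$ is reduced, and the locus $\fZ^\circ$ where $C$ is smooth and
$\sigma\neq0$ is dense in it. Over a smooth curve, a point of $Z$ has $\sigma=as$ and
$c_v=a\mu_v$ for a scalar $a$, so $\sigma=c_vs_v$. The universal curve is flat over
the integral scheme $Z$, so this equality holds wherever $s_v$ is regular. In the
neighbourhoods used in \eqref{eq:local-s}, the universal section over $Z$ is
therefore
\begin{equation}\label{eq:local-sigma}
\sigma=u\,c_v\,z^k,\qquad\qquad \sigma=u\,c_{e^-}\,x^{m_e}.
\end{equation}
This shows that $\sigma(p_i)$ vanishes identically on $\fZ$ when $k_i>0$.

\begin{proposition}\label{prop:points}
For a point $(C,p_i,w,L,\sigma)$ of $\fV$, the following are equivalent.
\begin{enumerate}
\item The point lies in $\fZ$.
\item On each component $C_v$, the section $\sigma$ is a scalar multiple of
$s_v|_{C_v}$.
\item The section $\sigma$ satisfies Gathmann's condition.
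\end{enumerate}
\end{proposition}
\begin{proof}
We have just seen that (1) implies (2). Assume (2), and write
$\sigma|_{C_v}=c_vs_v|_{C_v}$. If $m_e>0$, then $s_{e^+}$ has a pole at the node $e$,
which forces $c_{e^+}=0$. If $m_e=0$, then $s_{e^+}=s_{e^-}$ generates $L$ at that
node, so $c_{e^+}=c_{e^-}$. These are the equations of the fiber of $Z$ over $0$, and
(1) follows.

Condition (2) says that $\sigma|_{C_v}$ is either zero or has the divisor
\eqref{eq:div-sv}. Assume this, and let $B$ be a connected component of the zero set.
If $B$ is a smooth point, then \eqref{eq:gathmann} is clear. It cannot be a single
node, since the orders on the two branches would be opposite. If $B$ is a curve, let
$B_1,\ldots,B_l$ be the connected components of the closure of $C\setminus B$. The
order of $\sigma|_{B_j}$ at $B\cap B_j$ is $-m(B_j)$. Thus \eqref{eq:gathmann} is the
identity $m(B)+\sum_jm(B_j)=0$. This proves (3).

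Finally, assume (3). Summing \eqref{eq:gathmann} over all $B$ shows that $\sigma$
vanishes at every $p_i$ with $k_i>0$. Suppose that $\sigma|_{C_v}\neq0$. Its divisor
agrees with \eqref{eq:div-sv} at the smooth points of $C$. If $q$ is a node on $C_v$,
each $B$ is contained in $C^q$ or disjoint from it. Summing \eqref{eq:gathmann} over
$B\subset C^q$ gives $\ord_q(\sigma|_{C_v})=m(C^q)$. This proves (2).
\end{proof}

\section{Contracting the expansions}\label{sec:expansions}

We now compare $\fZ$ with the universal version of Li's moduli space.

\subsection{The universal relative stack}
Let $\cA=[\AA^1/\mathbb G_m]$ be the stack of pairs $(L,\sigma)$, with its divisor
$\{\sigma=0\}$. The pair $(X,D)$ defines a smooth map $X\to\cA$ with relative tangent
bundle $T_X(-\log D)$.

Li's standard family of expansions is $X\times_\cA\cA[r]$, where $\cA[r]$ is the
following stack over $\AA^r=\Spec\mathbb C[\rho_1,\ldots,\rho_r]$. It has $r+1$
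charts. The $j$-th chart carries a section $x_j$ of $L$ and, if $j\leq r$, a section
$y_j$ of $L^{-1}$. The equations, the gluing, and the map to $\cA$ are
\[
x_jy_j=\rho_j,\qquad x_{j+1}=y_j^{-1},\qquad \sigma=\rho_1\cdots\rho_{j-1}x_j .
\]
The boundary divisor is $\{x_{r+1}=0\}$. We call the components of a fiber its
\emph{levels}, level zero being $\cA$.

A relative map meets the boundary only at the markings, with orders $k_i$, and it
meets the double divisors only at nodes. It is \emph{predeformable}: at such a node
there are coordinates $\xi\zeta=\theta$ in which $x_j$ and $y_j$ are unit multiples
of $\xi^m$ and $\zeta^m$, and the product of the two units comes from the base.

We use the following facts from \cite[Section 2.2]{AMW}.
\begin{itemize}
\item Prestable relative maps to expansions of $\cA$ form an algebraic stack. It is
a local complete intersection, and the maps from smooth curves to the unexpanded
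target are dense in it. These maps form a smooth locus, so the stack is reduced.
\item The map from $\sR$ to this stack has a perfect obstruction theory dual to
$R\pi_*f^*T_X(-\log D)$, pulled back from the one for ordinary maps. Li's virtual
class is the virtual pullback of the fundamental class.
\end{itemize}
By $\OO_\sR^\vir$ we mean the virtual structure sheaf \cite{Lee,Qu} of this
obstruction theory.

Consider such a relative map from a weighted genus zero curve $\widetilde C$, with
profile $\vec k$, such that $L$ has non-negative degree on each component. A
\emph{trivial bubble} is a component with $\deg L=w=0$ and exactly two special
points, which map to the two ends of a positive level. Let $\fR$ be the stack of
those maps for which
\begin{enumerate}
\item[(a)] every component with $\deg L=w=0$ and fewer than three special points is
a trivial bubble;
\item[(b)] every positive level contains a component that is not a trivial bubble.
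\end{enumerate}
Stabilization $\widetilde C\to C$ contracts exactly the trivial bubbles. The pair
$(L,\sigma)$ descends to $C$, and we obtain $\bar\tau:\fR\to\fV$.

\begin{lemma}\label{lem:square}
The stack $\fR$ is algebraic and reduced, and the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\sR\arrow[r,"\tau"]\arrow[d]&\sM\arrow[d,"\phi"]\\
\fR\arrow[r,"\bar\tau"']&\fV
\end{tikzcd}
\end{equation}
is Cartesian. The map $\bar\tau$ is proper and of Deligne--Mumford type. It factors
through $\fZ$, and it is an isomorphism over $\fZ^\circ$, whose preimage is dense.
\end{lemma}
\begin{proof}
A relative map to $X\times_\cA\cA[r]$ consists of a relative map to $\cA[r]$ and a
compatible map to $X$. The components contracted in $X$ are those with
$\deg L=w=0$. If such a component has fewer than three special points, then either it
is contracted in the expansion, or it is a trivial bubble. The scaling of a level
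gives infinitely many automorphisms exactly when that level contains only trivial
bubbles. Thus Li's stability is equivalent to (a) and (b). The map to $X$ then
factors uniquely through a stable map from $C$. So \eqref{eq:square} is Cartesian.

The same argument applies to $P=\PP^{d+1}\times\PP^N$, the pullback $H$ of a
hyperplane in the first factor, and the class $(d,N)$. Here $w$ is the degree in the
second factor. A line bundle of non-negative multidegree on a genus zero curve is
globally generated and has no $H^1$. Consequently,
$\overline{\sM}_{0,n}(P,(d,N))\to\fV$ is smooth and surjective, and so is the
corresponding map between the stacks of prestable relative maps. Stability of
relative maps to $(P,H)$ is an open condition, and the stable ones form a proper
Deligne--Mumford stack \cite{Li1}. By smooth descent, (a) and (b) together define an
open substack, and $\bar\tau$ is proper and of Deligne--Mumford type.

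Hence $\fR$ is \'etale over the stack of \cite{AMW}, and so it is reduced. Its dense
locus of unexpanded maps from smooth curves is $\fZ^\circ$. It follows that
$\bar\tau$ factors through $\fZ$. By (b), no other point lies over $\fZ^\circ$.
\end{proof}

The remaining step is the following statement.

\begin{proposition}\label{prop:pushforward}
We have $R\bar\tau_*\OO_\fR=\OO_\fZ$.
\end{proposition}

The assertion is local. We fix a chart $S$ as in Section~\ref{subsec:charts} and
prove it for $\fR_S\to Z$.

\subsection{A toric model}
Let $E_+$ be the set of edges with $m_e>0$. Let $W$ be the vertex set of the tree
obtained by contracting the other edges. On $Z$, the function $c_v$ depends only on
the image of $v$ in $W$. Put
\[
Y=\{c_{e^+}=u_ec_{e^-}\ \text{for }e\in E_+\}\subset\AA^{E_+}\times\AA^W .
\]
Then $Z=Y\times_{\AA^{E_+}}S$, where $S\to\AA^{E_+}$ is given by $u_e=t_e^{m_e}$. In
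particular, $Z\to Y$ is flat.

By Lemma~\ref{lem:tree}, $Y$ is integral. Its coordinate ring is therefore the ring
generated by the Laurent monomials $c_v$ and $c_{e^+}/c_{e^-}$. Their exponent vectors
form a totally unimodular matrix. By Carath\'eodory's theorem, they generate all the
lattice points of the cone that they span. Thus $Y$ is the normal toric variety of
the cone
\[
\{h\in\mathbb R_{\geq0}^W: h_{e^-}\leq h_{e^+}\ \text{for }e\in E_+\}.
\]

Let $r=|W|$. Call a total order $v_1<\cdots<v_r$ of $W$ \emph{admissible} if
$e^-<e^+$ for all $e\in E_+$. The cones $0\leq h_{v_1}\leq\cdots\leq h_{v_r}$ of the
admissible orders subdivide the cone above. They define a proper birational toric
map $\widetilde Y\to Y$, with charts $\AA^r$ on which $c_{v_j}=\rho_1\cdots\rho_j$.
Let
\[
g:\widetilde Z=Z\times_Y\widetilde Y\longrightarrow Z .
\]
For a proper birational map of normal toric varieties, the derived pushforward of
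the structure sheaf is the structure sheaf \cite[Section 3.5]{Ful}. Flat base change
gives
\begin{equation}\label{eq:toric}
Rg_*\OO_{\widetilde Z}=\OO_Z .
\end{equation}
By flatness, the preimage of the torus is schematically dense in $\widetilde Z$. This
preimage is an open subset of $Z$, so $\widetilde Z$ is integral.

\begin{lemma}\label{lem:lift}
The map $\fR_S\to Z$ lifts to a proper map $b:\fR_S\to\widetilde Z$ with finite
fibers.
\end{lemma}
\begin{proof}
Work locally on $\fR_S$, where the target is pulled back from a standard expansion
with parameters $\rho'_1,\ldots,\rho'_l$. The section $z_v$ avoids the nodes and
markings, so it lifts to $\widetilde C$, and its image avoids the boundary and the
double divisors. Locally, some $x_{j+1}$ is then invertible along $z_v$. Hence $c_v$
is a unit times $\rho'_1\cdots\rho'_j$.

The functions $c_v$ are thus locally totally ordered by divisibility. Since $c_{e^-}$
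divides $c_{e^+}$, there is an admissible order in which $c_{v_{j-1}}$ divides
$c_{v_j}$ for all $j$. The ratios define a local lift to $\widetilde Z$. The stack
$\fR_S$ is reduced, and the lift is unique over the dense locus $\fZ^\circ$. Since $g$
is separated, the local lifts glue to a map $b$, and $b$ is proper.

Fix a point of $\widetilde Z$, and consider a relative map over it. The point
determines the stabilized curve and $L$. Every component of that curve contains some
$z_v$. The point also determines the values of the $c_v$, and of their ratios in
$\PP^1$. These values determine the level of each component, and by (b) there are no
further levels.

On a component of level $j$, the map is given by a meromorphic section $x_{j+1}$ of
$L$. The orders of these sections are prescribed at the markings, are opposite on the
two branches of each node, and sum to $\deg L$ on each component. On a tree, this
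determines all the orders. Each section is then determined by its value at a point
$z_v$. These values are fixed by the $c_v$ on level zero. On a positive level, their
ratios are fixed by the $c_v/c_{v'}$, and the common scalar is absorbed by an
automorphism of the expansion. The rest of $\widetilde C$ consists of chains of
trivial bubbles with known lengths and degrees, and these have no moduli. So the
fiber has at most one point.
\end{proof}

\begin{lemma}\label{lem:coarse}
We have $b_*\OO_{\fR_S}=\OO_{\widetilde Z}$.
\end{lemma}
\begin{proof}
Fix an admissible order. For $e\in E_+$, let $J_e=\{j:e^-<v_j\leq e^+\}$. For a
marking with $k_i>0$ lying on the vertex $v\in W$, let $J_i=\{j:v<v_j\}$. The
corresponding affine chart of $\widetilde Z$ is
\[
U=\Bigl\{t_e^{m_e}=\prod_{j\in J_e}\rho_j\ \text{for }e\in E_+\Bigr\}
\subset S\times\AA^r .
\]
Define a finite surjective map $U'\to U$ by adjoining functions $\theta_{e,j}$ for
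$j\in J_e$ and $\theta_{i,j}$ for $j\in J_i$, subject to
\begin{equation}\label{eq:roots}
\theta_{e,j}^{m_e}=\rho_j,\qquad\theta_{i,j}^{k_i}=\rho_j,\qquad
\prod_{j\in J_e}\theta_{e,j}=t_e .
\end{equation}
The first two sets of equations define a finite, flat, generically \'etale cover of
$\AA^r$. The scheme $U'$ is smooth over the product of this cover with
$\AA^{E(\Gamma)\setminus E_+}$. Therefore $U'$ is reduced, and the preimage of
$\fZ^\circ$ is dense in it.

Let $G$ be the finite group of rescalings of the $\theta$'s by roots of unity that
preserve \eqref{eq:roots}. In a $G$-invariant monomial, the exponents of the
$\theta_{e,j}$ for a fixed $e$ are congruent modulo $m_e$, and those of the
$\theta_{i,j}$ are divisible by $k_i$. Such a monomial comes from $U$. Since $U$ is
reduced, it follows that $\OO(U')^G=\OO(U)$.

We construct a relative map over $U'$. For $e\in E_+$, replace the node
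$xy=\prod_j\theta_{e,j}$ by the standard chain with charts
\[
\xi_j\zeta_j=\theta_{e,j},\qquad
x=\xi_j\prod_{j'\in J_e,\ j'<j}\theta_{e,j'}\qquad(j\in J_e).
\]
At a marking with $k_i>0$, insert a chain in the same way, using $z$ and the
$\theta_{i,j}$. The marking moves to the origin of a last chart, on which
$z=\xi\prod_{j\in J_i}\theta_{i,j}$.

By \eqref{eq:local-sigma} and \eqref{eq:roots}, on the $j$-th chart of a chain we have
\[
\sigma=u\,\rho_1\cdots\rho_{j-1}\,\xi_j^m ,
\]
where $m=m_e$ or $m=k_i$. On this chart, set $x_j=u\xi_j^m$ and
$y_j=u^{-1}\zeta_j^m$. On the last chart at $p_i$, set $x_{r+1}=u\xi^{k_i}$. On the
remaining neighbourhoods we have $\sigma=u\rho_1\cdots\rho_j$ for some $j$, and we set
$x_{j+1}=u$. These formulas agree on overlaps because the $\rho_j$ are not zero
divisors. They define a predeformable map to $\cA[r]$. The inserted components are
trivial bubbles, and the level created by the vanishing of $\rho_j$ contains
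$z_{v_j}$. So (a) and (b) hold, and we obtain a map $a:U'\to b^{-1}(U)$ over $U$.

Let $h$ be a function on $b^{-1}(U)$. Over $\fZ^\circ$ the map $b$ is an isomorphism,
so $a^*h$ is $G$-invariant there, and hence everywhere. Thus $a^*h$ comes from some
$h_0\in\OO(U)$. The functions $h$ and $b^*h_0$ agree on a dense open substack of the
reduced stack $b^{-1}(U)$, so they are equal. The map $b^*$ is injective because
$U$ is integral and $b$ is birational.
\end{proof}

\subsection{The conclusion}
\begin{proof}[Proof of Proposition~\ref{prop:pushforward}]
By Lemma~\ref{lem:lift}, the coarse space of the Deligne--Mumford stack $\fR_S$ is
finite over $\widetilde Z$. In characteristic zero, this implies that $b_*$ is exact.
Lemma~\ref{lem:coarse} and \eqref{eq:toric} give $Rg_*Rb_*\OO_{\fR_S}=\OO_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pull back $\cE$ and $\epsilon$ from $\fP$. Their construction involves neither the
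weights nor the section $\sigma_D$. We have $\sG=\sM\times_\fV\fZ$, so (1) is
Proposition~\ref{prop:points}. By Lemma~\ref{lem:square}, $\tau$ factors through $\sG$.

The obstruction theory dual to $R\pi_*f^*T_X(-\log D)$ defines a virtual pullback
$\phi^!$. It is compatible with the usual obstruction theory of $\sM$, and $\fV$ is
smooth over the stack of prestable curves. Together with \eqref{eq:square}, this gives
\[
\OO_\sM^\vir=\phi^!\OO_\fV,\qquad\OO_\sR^\vir=\phi^!\OO_\fR .
\]
Virtual pullbacks in $K$-theory commute with proper pushforwards of Deligne--Mumford
type and with Gysin maps \cite[Section 2.3]{Qu}. Propositions~\ref{prop:pushforward}
and~\ref{prop:bundle} now yield
\[
\tau_*\OO_\sR^\vir=\phi^!\bar\tau_*\OO_\fR=\phi^!\OO_\fZ
=\phi^!0_\cE^!\OO_\fV=0_\cE^!\OO_\sM^\vir .
\]
For cycles, the map $\fR\to\fZ$ is proper, birational and of Deligne--Mumford type.
The pushforward theorem of \cite{Cos,HW} therefore gives
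$\tau_*[\sR]^\vir=\phi^![\fZ]$. Since $[\fZ]=0_\cE^![\fV]$ and $\phi^!$ commutes with
$0_\cE^!$ \cite{Man}, we obtain \eqref{eq:main-chow}.
\end{proof}

\begin{remark}\label{rem:lci}
If $D$ is a hyperplane in a projective space, then $T_X(-\log D)$ is a sum of copies
of $\OO(1)$, so $\phi$ is smooth. In this case $\sG$ is reduced, and it is the space
of Vakil and Gathmann with its usual scheme structure. That space can be singular in
codimension one \cite[Remark 1.16]{Gat}. Proposition~\ref{prop:bundle} shows that it
is nevertheless a local complete intersection whenever $\sum k_i=d$.
\end{remark}

\section{The class of the bundle}\label{sec:class}

Let $\LL_1$ be the cotangent line at $p_1$, and let $\cL_1=p_1^*\cL$. Let $\Delta$ be
the stack of objects of $\fP$ with a chosen node $q$, such that the side $C'$ of $q$
containing $p_1$ has $m:=m(C')>0$. The integer $m$ is locally constant on $\Delta$.
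Write $\LL'$ and $\LL''$ for the cotangent lines at $q$ to $C'$ and to the other side
$C''$, and put $\cL_q=q^*\cL$. The map $\gl:\Delta\to\fP$ is finite and unramified,
with conormal bundle $\LL'\otimes\LL''$.

\begin{proposition}\label{prop:class}
In $K_0(\fP)$, we have
\[
[\cE^\vee]=[\cV^\vee]-[\cL_1^{-1}\otimes\LL_1^{-k_1}]
-\gl_*\sum_{j=0}^{m-1}\bigl[\cL_q^{-1}\otimes(\LL')^{j}\otimes(\LL'')^{j-m}\bigr].
\]
\end{proposition}
\begin{proof}
By \eqref{eq:KI}, it suffices to filter $\cI$. Work in a chart, and root $\Gamma$ at
the vertex $o$ carrying $p_1$. For an edge $e$, let $v(e)$ be its end farther from
$o$. Let $\nu(e)$ be the sum of $\deg L$, the weight, and the number of markings on
that side of $e$. By stability, $\nu$ is positive and decreases strictly along every
path leaving $o$. For $a\geq1$, put
\[
I_a=\bigl(\mu_o,\ \mu_{v(e)}:\nu(e)\geq a\bigr)\subset I .
\]
Where $t_e$ is invertible, $\mu_{v(e)}$ is a unit times the generator at the other
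end of $e$. Thus the definition is compatible with smoothing nodes, and the $I_a$
glue to a filtration of $\cI$ with $I_1=I$.

For large $a$, the ideal $I_a$ is generated by $\mu_o$. As a section of $\cI$, this is
the linear form taking the value $1$ on $s_o$. The leading coefficient of $s_o$ at
$p_1$ generates $\cL_1\otimes\LL_1^{k_1}$. Hence this step of the filtration is
$\cL_1^{-1}\otimes\LL_1^{-k_1}$.

The vertices that occur in $I_a$ span a subtree. Up to a common factor, $I_a$ is the
ideal attached to this subtree, so Lemma~\ref{lem:tree} gives a presentation of it.
Comparing the presentations for $a$ and $a+1$, we find
\[
I_a/I_{a+1}=\bigoplus_{\nu(e)=a,\ v(e)=e^-}\OO_S/(t_e^{m_e})\cdot\mu_{e^-}.
\]
This decomposition is canonical, since the summand for $e$ consists of the sections
supported on $\{t_e=0\}$. Filter each summand by the powers of $t_e$. The $j$-th
graded piece is the pushforward of a line bundle from the part of $\Delta$ where
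$\nu=a$ and $m>j$, with local generator $t_e^j\mu_{e^-}$.

Here $t_e$ generates $\LL'\otimes\LL''$, and $\mu_{e^-}$ is dual to $s_{e^-}$. By
\eqref{eq:local-s}, the leading coefficient of $s_{e^-}|_{C''}$ at $q$ generates
$\cL_q\otimes(\LL'')^m$. The line bundle is therefore
$(\LL'\otimes\LL'')^j\otimes\cL_q^{-1}\otimes(\LL'')^{-m}$. Summing over $a$ and $j$
proves the formula.
\end{proof}

Write $D_1,D_q,\psi_1,\psi',\psi''$ for the first Chern classes of
$\cL_1,\cL_q,\LL_1,\LL',\LL''$. Grothendieck--Riemann--Roch for $\gl$ turns
Proposition~\ref{prop:class} into
\[
\ch(\cE^\vee)=\ch(\cV^\vee)-e^{-D_1-k_1\psi_1}
-\gl_*\Bigl(e^{-D_q}\,\frac{e^{m\psi'}-e^{-m\psi''}}{\psi'+\psi''}\Bigr).
\]
This determines $e(\cE)=c_d(\cE)$, and hence the pushforward of $[\sR]^\vir$ to $\sM$.

\section{The maximal-contact case and the limits of the theorem}\label{sec:maximal}

\subsection{Maximal contact}
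Let $\vec k=(d,0,\ldots,0)$ and write $p=p_1$. In a chart, define
\[
\nabla\sigma=s\cdot d_{\cC/S}(\sigma/s).
\]
By \eqref{eq:local-s}, the logarithmic derivative of $s$ in the frame $u$ is
$k\,dz/z$ or $m_e\,dx/x$. Both are sections of $\omega_\pi(p)$. Multiplying $s$ by a
unit of $S$ does not change $\nabla$. We thus obtain a canonical relative connection
$\nabla:\cL\to\cL\otimes\omega_\pi(p)$ over $\fP$.

\begin{lemma}\label{lem:connection}
There is an isomorphism $\cE\simeq\pi_*(\cL\otimes\omega_\pi(p))$ that takes
$\epsilon$ to $\nabla$.
\end{lemma}
\begin{proof}
The line bundles $L^{-1}$ and $L^{-1}(-p)$ have non-positive degree on every
component and negative total degree, so they have no sections. By Serre duality,
$\cE'=\pi_*(\cL\otimes\omega_\pi(p))$ is a vector bundle of rank $d$ whose formation
commutes with base change. Since $\nabla s=0$, the dual of $\nabla:\cV\to\cE'$ factors
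through a map $(\cE')^\vee\to\cK$.

On a fiber, a flat section is a scalar multiple of $s_v$ on each component. By
Proposition~\ref{prop:points}, the kernel of $\nabla$ on $H^0(C,L)$ is therefore the
fiber of $\fZ$. If $C$ has at most one node, this fiber is a line, so $\nabla$ is
surjective. At such points $(\cE')^\vee\to\cK$ is injective on fibers. It is thus a
map between bundles of rank $d$ whose determinant is invertible outside codimension
two. Since $\fP$ is smooth, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loglocal}]
Lemma~\ref{lem:connection} gives the first assertion. By Serre duality,
$\pi_*(\cL\otimes\omega_\pi)=\cF^\vee$ and $R^1\pi_*(\cL\otimes\omega_\pi)=0$. The
residue at $p$ therefore gives an exact sequence
\[
0\longrightarrow\cF^\vee\longrightarrow\cE\longrightarrow\cL_1\longrightarrow0 .
\]
The residue of $\nabla\sigma$ is $-d\cdot\sigma(p)$. Hence $\fZ$ lies in the smooth
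divisor $\{\sigma(p)=0\}$ of $\fV$, where it is cut out by a regular section of
$\cF^\vee$. Applying $\phi^!$ to the Koszul resolution, and using
Theorem~\ref{thm:main}, we obtain
\[
\tau_*\OO_\sR^\vir=\lambda_{-1}(\cF)\cdot\iota^!\OO_\sM^\vir
\quad\text{in }K_0\bigl(\ev_1^{-1}(D)\bigr).
\]
Since $\lambda_{-1}(\cF)=(-1)^{d-1}\det\cF\cdot\lambda_{-1}(\cF^\vee)$, this is
\eqref{eq:loglocal-pointed}.

The pushforward of $\iota^!\OO^\vir_\loc$ to $\sM$ is
$(1-\ev_1^*\OO_X(-D))\cdot\OO^\vir_\loc$. Forgetting $p$ makes $\sM$ the universal
curve over $\overline{\sM}_{0,n-1}(X,\beta)$, with universal map $\ev_1$. Both $\cF$
and the virtual structure sheaf are pulled back along it \cite{Lee}. The pushforward
of $1-\ev_1^*\OO_X(-D)$ is $1+\cF$. The projection formula gives \eqref{eq:loglocal}.
\end{proof}

The same argument with cycles gives a proof of \eqref{eq:vggr} that does not use the
degeneration formula.

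\subsection{Two examples}\label{subsec:limits}
Take $X=\PP^1$, a point $D$, degree $d=4$, and one marking $p$. Consider the stable
map from a chain of three components, in which the middle component carries $p$ and
is contracted to $D$, and each outer component is a double cover ramified at its
node. Since $\phi$ is smooth, we may compute near this point on $\fV$.

\begin{remark}[Saturated logarithmic maps]
Let $k_1=4$. By Proposition~\ref{prop:bundle}, $\sG$ has the local equation
$c't_1^2=c''t_2^2$, with $c'$ and $c''$ invertible. Thus $\sG$ is not normal. The
moduli stack of \cite{Chen,AC,GS} is logarithmically smooth in this case, and it is
finite and birational over $\sG$. So it is the normalization of $\sG$, and its
virtual structure sheaf is its structure sheaf. The pushforward of this sheaf exceeds
$\OO_\sG$ by a nonzero coherent sheaf, whose class in $K_0(\sG)$ is nonzero. Hence
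\eqref{eq:main-K} fails for that moduli space, and the comparison theorem of
\cite{AMW} does not lift to $K$-theory.
\end{remark}

\begin{remark}[Unmarked intersection points]
Gathmann also allows $\sum k_i<d$. Let $k_1=3$. Choose a coordinate $z$ on the middle
component with $p=\{z=1\}$, and coordinates $x=t_1z$ and $y=t_2/z$ on the outer ones.
The universal section is
\[
\sigma=a_2x^2+a_1x+a_0+b_1y+b_2y^2 ,
\]
with $a_2$ and $b_2$ invertible near our point. The condition $\sigma(p)=0$ eliminates
$a_0$. Put $a=a_1+3a_2t_1$ and $b=b_1+3b_2t_2$. On smooth curves, a triple zero at $p$
is then given by the first two of the equations
\[
at_1+b_2t_2^2=0,\qquad bt_2+a_2t_1^2=0,\qquad ab=a_2b_2t_1t_2 .
\]
The closure of this locus is given by all three. Up to a smooth factor, it is the
cone over a twisted cubic, which is not a complete intersection. By
\cite[Proposition 1.14]{Gat}, this closure is Gathmann's space. It is therefore not
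the zero scheme of a section of a bundle of rank three, and the hypothesis
$\sum k_i=d$ cannot be dropped.
\end{remark}

\end{document}
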